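# Exact Simulation of Hermite Processes in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional Brownian motion is Gaussian, and can therefore be sampled without error on a regular grid. Its analogues in the higher Wiener chaoses, the Hermite processes, have so far been simulated only approximately, by truncating wavelet-type series or by using limit theorems. We prove that, for every order $d\ge1$ and every Hurst index $H\in(1/2,1)$, one can sample $n$ equally spaced values of the Hermite process with exactly the right joint law in $O(n)$ operations. The bound holds in mean and in every $L^p$ with $p<\infty$, and its order is optimal. We also show that the Hermite densities can be computed within $\varepsilon$ in $\varepsilon^{-o(1)}$ operations.

## 1. Introduction and background

Fractional Brownian motion (FBM) owes much of its use as a model to the ease with which it is simulated. Its increments form a stationary Gaussian sequence, so the circulant method of Davies and Harte [10] produces $n$ equally spaced values, without error, in $O(n\log n)$ operations. The wavelet-type series of Meyer, Sellan and Taqqu [16] give fast approximations of whole paths.

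FBM with $H>1/2$ is the first of the Hermite processes, which are the limits in the non-central limit theorems of Dobrushin, Major and Taqqu [12, 21]. Fix an integer $d\ge1$ and $H\in(1/2,1)$. Put $\beta=2(1-H)/d$, so that $d\beta<1$. The Hermite process of order $d$ is the multiple Wiener integral
$$X(t)=c_{d,H}\int_{\mathbb R^d}'\Big(\int_0^t\prod_{l=1}^d(s-x_l)_+^{-(1+\beta)/2}\,ds\Big)\,dB(x_1)\cdots dB(x_d),\tag{1.1}$$
where $B$ is a Brownian motion and $c_{d,H}>0$ is a normalizing constant. It is $H$-self-similar and has stationary increments. For $d=2$ it is the Rosenblatt process.

Pipiras [19] obtained a wavelet-type expansion of the Rosenblatt process. Abry and Pipiras [1] used it for simulation, and Ayache and Esmili [2] estimated its rate of convergence. Ayache, Hamonier and Loosveldt [3] then treated all orders, as well as the generalized Hermite processes, for which the $d$ exponents in (1.1) may differ. They named simulation as one of their goals and pursued it in [4].

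Their almost sure uniform error bound at resolution $J$ is $O(J^{d/2}2^{-J(H-1/2)})$. This resolution involves at least $2^J$ Gaussian variables. The bound therefore guarantees accuracy $\varepsilon$ only at a cost of order at least $\varepsilon^{-1/(H-1/2)}$, which is $\varepsilon^{-10}$ when $H=0.6$.

The laws themselves are hard to compute. Veillette and Taqqu [23] evaluated the Rosenblatt distribution by writing it as a series of independent chi-square variables, a tool which is specific to $d=2$. For general $d$, Moldavskaya [17] recently proved that the finite-dimensional distributions have Schwartz densities. To our knowledge, no exact simulation method is known for any Hermite process of order $d\ge2$, and for $d\ge3$ none is known even for the single variable $X(1)$.

There are two obstacles.

**(a)** One value of $X$ depends on all scales of the noise, and wavelet truncation to $N$ Gaussian variables leaves an error much larger than $1/N$. A rejection method which refines such a truncation until it can decide should therefore have infinite mean cost. This is what happens for multidimensional diffusions in [7].

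**(b)** The increments have long memory and are not Gaussian. A method for one variable does not by itself produce $n$ of them at a reasonable cost.

The aim of this article is to overcome both obstacles and to prove that **every Hermite process can be simulated exactly in linear time** (Theorem 2.2). Even for $d=1$, the order of the cost is smaller than that of the circulant method.

Several of our tools are classical. Superpositions of Markov processes were used to describe fractional noise by Mandelbrot [15] and by Carmona and Coutin [8]. Rejection with a density known only through approximations is the series method of Devroye [11]. Sampling the last large term of a Gaussian sequence first is taken from $\varepsilon$-strong simulation [6, 9]. Our sparse Hermite expansions are in the spirit of [5], and the use of logarithmic frequency bands recalls Wilson's numerical renormalization group [24].

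The result has two limitations. The constant in $O(n)$ given by our proof is far too large for practical use. Also, we treat the processes (1.1), and not the generalized processes with unequal exponents.

Section 2 states the results and sets up the representation on which they rest. Section 3 deals with obstacle (a), and Section 4 with obstacle (b). Standard facts are collected in two appendices. Throughout, $C$ and $c$ denote positive constants which depend only on $d$ and $H$.

## 2. Strategy, main results and basic ingredients

**Definition 2.1.** As is customary for exact simulation [11], real numbers are stored exactly. An *operation* is an arithmetic operation, a comparison, a memory access, an evaluation of the real exponential, logarithm or square root, or the draw of an independent uniform variable on $[0,1]$. An algorithm may contain finitely many constants depending on $d$ and $H$. Integer parts and trigonometric functions are not primitive operations.

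**Theorem 2.2.** *For every $d\ge1$ and $H\in(1/2,1)$, there is an algorithm which, on input $n\ge1$, stops almost surely and returns a vector having exactly the law of $(X(1),\dots,X(n))$. Its number of operations $T_n$ satisfies*
$$\|T_n\|_p\le C_p\,n\qquad\text{for every }p\in[1,\infty),$$
*where $C_p$ depends only on $p$, $d$ and $H$.*

By self-similarity, the same holds for a grid of any mesh. The order $n$ is optimal, since $n$ numbers must be written.

**Theorem 2.3.** *There is a deterministic algorithm which, given $z\in\mathbb R$ and $\varepsilon\in(0,e^{-3})$, computes the density and the distribution function of $X(1)$ at $z$ within $\varepsilon$, in at most*
$$\exp\Big(C\big(\log\tfrac1\varepsilon\,\log\log\tfrac1\varepsilon\big)^{2/3}\Big)$$
*operations.*

We will write $X$ as an additive functional of an infinite-dimensional Gaussian Markov process. Given the states of this process at integer times, the increments of $X$ are independent. Each increment has a conditional density, which can be evaluated within $\varepsilon$ at cost $\varepsilon^{-o(1)}$ from a few coordinates of two states. We sample the increments by rejection, and draw these coordinates only when they are needed.

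### The Markov representation

From now on, $\lambda$ stands for $e^x$. Let $\{Y_t(f):t\in\mathbb R,\ f\in L^2(\mathbb R)\}$ be the centred Gaussian family with covariance
$$\mathbb E[Y_s(f)Y_t(g)]=\int_{\mathbb R}f(x)g(x)\,e^{-\lambda|t-s|}\,dx.\tag{2.1}$$
It is a superposition of stationary Ornstein–Uhlenbeck processes, one for each rate $\lambda$.

Put $\xi_A(s)=Y_s(\lambda^{\beta/2}\mathbf 1_{|x|\le A})$. As $A,A'\to\infty$, the covariance $\mathbb E[\xi_A(s)\xi_{A'}(t)]$ increases to $\Gamma(\beta)|t-s|^{-\beta}$. Wick powers of jointly Gaussian variables satisfy $\mathbb E[{:}U^r{:}\,{:}V^r{:}]=r!\,(\mathbb E[UV])^r$. Since $d\beta<1$, the limit
$$\int_I\varphi\,{:}\xi^r{:}\ =\lim_{A\to\infty}\int_I\varphi(s)\,{:}\xi_A(s)^r{:}\,ds$$
exists in $L^2(\Omega)$ for $0\le r\le d$, every compact interval $I$ and every $\varphi\in L^2(I)$. Young's inequality gives
$$\Big\|\int_I\varphi\,{:}\xi^r{:}\Big\|_2\le C\|\varphi\|_{L^2(I)}\qquad\text{if }|I|\le1.\tag{2.2}$$
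For $I=[a,b]$ we set
$$Z_I=\int_I{:}\xi^d{:}\,,\qquad\mathcal F_I=\sigma(Y_a,Y_b),\qquad\Phi_I(\theta)=\mathbb E\big[e^{i\theta Z_I}\mid\mathcal F_I\big].$$

**Lemma 2.4.** (i) *For a suitable $c_{d,H}$, the processes $(Z_{[0,t]})_{t\ge0}$ and $X$ have the same finite-dimensional distributions.*

(ii) *Let $I_1,\dots,I_n$ be consecutive intervals with union $I$, and let $\mathcal G$ be generated by $\mathcal F_{I_1},\dots,\mathcal F_{I_n}$. Given $\mathcal G$, the $Z_{I_k}$ are independent, and $Z_{I_k}$ has the same conditional law as given $\mathcal F_{I_k}$. In particular,*
$$\Phi_I=\mathbb E\big[\Phi_{I_1}\cdots\Phi_{I_n}\mid\mathcal F_I\big].\tag{2.3}$$

*Proof.* (i) Let $\xi^\epsilon(s)=\epsilon^{-1}\int_s^{s+\epsilon}\xi$. The covariances of $\xi^\epsilon(s)$ with $\xi^\epsilon(t)$ and with $\xi_A(t)$ are bounded by $C|t-s|^{-\beta}$. They tend to $\Gamma(\beta)|t-s|^{-\beta}$ when $A\to\infty$ and then $\epsilon\to0$. Expanding the square and using dominated convergence, we get
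$$\int_0^t{:}\xi^\epsilon(s)^d{:}\,ds\longrightarrow Z_{[0,t]}\quad\text{in }L^2(\Omega).$$
Next, $\int(s-x)_+^{-(1+\beta)/2}(t-x)_+^{-(1+\beta)/2}dx$ is a constant multiple of $|t-s|^{-\beta}$. Average the kernel $(s-x)_+^{-(1+\beta)/2}$ over the time interval $[s,s+\epsilon]$ and integrate it against $B$. This gives a Gaussian process with the law of a fixed multiple of $\xi^\epsilon$. By the same computation, its integrated $d$th Wick power converges to a multiple of (1.1).

(ii) For $s\in[a,b]$, consider the bridge
$$Y_s(f)-Y_a\Big(f\,\frac{\sinh\lambda(b-s)}{\sinh\lambda(b-a)}\Big)-Y_b\Big(f\,\frac{\sinh\lambda(s-a)}{\sinh\lambda(b-a)}\Big).\tag{2.4}$$
By (2.1), it is orthogonal to $Y_u(g)$ whenever $u\notin(a,b)$. The bridges over $I_1,\dots,I_n$ are thus independent of each other and of $\mathcal G$. Finally, $Z_{I_k}$ is a function of the bridge over $I_k$ and of the two endpoint states. ∎

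A change of $c_{d,H}$ only rescales $X$, so we take $X(t)=Z_{[0,t]}$.

### Coordinates for the endpoint states

For $j\in\mathbb Z$ and $q\in\mathbb N_0$, let $e_{j,q}$ be the $L^2$-normalized Legendre polynomial of degree $q$ on $[j,j+1]$, extended by zero. These functions form an orthonormal basis of $L^2(\mathbb R)$.

We use indices $\alpha=(\pm,j,q)$, and put $|\alpha|=1+|j|+q$. At most $4r$ indices satisfy $|\alpha|=r$, and at most $2r^2$ satisfy $|\alpha|\le r$. For $I=[a,b]$, define
$$\eta^I_\alpha=(Y_a\pm Y_b)\Big(e_{j,q}\big/\sqrt{2(1\pm e^{-\lambda|I|})}\Big).\tag{2.5}$$
By (2.1), these are independent $\mathcal N(0,1)$ variables, and they generate $\mathcal F_I$. We write $\partial_\alpha$ for the Malliavin derivative in the direction $\eta^I_\alpha$. The next lemma shows that their influence on $Z_I$ decays exponentially.

**Lemma 2.5.** *There is $c_0>0$ such that, for $|I|\le1$ and all $\alpha_1,\dots,\alpha_r$,*
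$$\|\partial_{\alpha_1}\cdots\partial_{\alpha_r}Z_I\|_2\le Ce^{-c_0(|\alpha_1|+\dots+|\alpha_r|)}.$$

*Proof.* For $s\in I$ and $A\ge|j|+1$,
$$\phi_\alpha(s):=\mathbb E[\xi_A(s)\eta^I_\alpha]=\int e_{j,q}\,\lambda^{\beta/2}\chi_s^\pm\,dx,\qquad\chi_s^\pm=\frac{e^{-\lambda(s-a)}\pm e^{-\lambda(b-s)}}{\sqrt{2(1\pm e^{-\lambda|I|})}}.\tag{2.6}$$
For complex $\lambda$ with $|\arg\lambda|\le1$, the estimates (B.1) give
$$|\chi_s^\pm|\le C\exp\big(-\tfrac12|\lambda|\operatorname{dist}(s,\partial I)\big).$$
Here, for the minus sign and $|\lambda||I|\le1$, we use that the numerator is at most $|\lambda||I|$ in modulus. Lemma B.1 with $q'=0$ now yields
$$|\phi_\alpha(s)|\le C\,2^{-q}e^{j\beta/2}\exp\big(-ce^j\operatorname{dist}(s,\partial I)\big).$$
Since $0<\beta<1/d$, it follows that
$$\|\phi_\alpha\|_{L^{2d}(I)}\le C\,2^{-q}e^{j\beta/2}\min(1,e^{-j})^{1/(2d)}\le Ce^{-c_0|\alpha|}.$$
The derivative in the statement vanishes if $r>d$. Otherwise it equals
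$$\frac{d!}{(d-r)!}\int_I\phi_{\alpha_1}\cdots\phi_{\alpha_r}\,{:}\xi^{d-r}{:}\,.$$
We conclude by (2.2) and Hölder's inequality. ∎

Let $h_k$ be the Hermite polynomial of degree $k$, normalized in $L^2$ of the standard Gaussian law. For a finitely supported multi-index $\nu=(\nu_\alpha)$, put $\deg\nu=\sum_\alpha\nu_\alpha$ and $h_\nu(y)=\prod_\alpha h_{\nu_\alpha}(y_\alpha)$. The variables $h_\nu(\eta^I)$ form an orthonormal basis of $L^2(\mathcal F_I)$.

When $I=[0,1]$, we drop $I$ from the notation. For $R\ge1$, let
$$\Omega_R=\big\{|\eta_\alpha|\le R|\alpha|^3\ \text{ for all }\alpha\big\}.$$

**Proposition 2.6.** *Almost surely, the law of $Z$ given $\mathcal F$ has a continuous density $\kappa(\cdot\,;\eta)$, and*
$$|\Phi(\theta)|\le C\exp(-c|\theta|^{1/H})\qquad\text{for all }\theta\in\mathbb R.\tag{2.7}$$
*Almost surely, for every $R\ge1$ such that $\Omega_R$ occurs,*
$$\kappa(z;\eta)\le C\exp(-c|z|^{2/d}R^{-2})\qquad\text{for all }z\in\mathbb R.\tag{2.8}$$

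*Proof.* Let $\zeta$ be the bridge (2.4) over $[0,1]$, with $s=1/2$ and $f=\mathbf 1_{[0,1]}$, normalized to have variance one. It is independent of $\mathcal F$. The variable $Z$ is a polynomial of degree $d$ in $\zeta$, whose coefficients are functions of the Gaussian variables orthogonal to $\zeta$. Its leading coefficient is the deterministic number $\int_0^1(\mathbb E[\xi_1(s)\zeta])^d\,ds$. This number is positive, because Ornstein–Uhlenbeck bridges have positive covariances. By Lemma B.2, there is a constant $\theta_0$ such that $|\Phi(\theta)|\le1/e$ for $|\theta|\ge\theta_0$.

For $t>0$, the family $Y_{ts}(f(\cdot+\log t))$ also has covariance (2.1). Substituting it for $Y$ turns $Z$ into $t^{-H}Z_{[0,t]}$. Together with stationarity, this shows that $|\Phi_I(\theta)|\le1/e$ whenever $|\theta||I|^H\ge\theta_0$. For $|\theta|\ge\theta_0$, apply (2.3) to a partition of $[0,1]$ into $\lfloor(|\theta|/\theta_0)^{1/H}\rfloor$ equal intervals. This proves (2.7), first for rational $\theta$ and then for all $\theta$ by continuity. Hence $\kappa$ exists and $|\kappa'|\le C$.

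By (A.2), Lemma 2.5 and (A.1), we have $|\mathbb E[Z^2h_\nu(\eta)]|\le C\prod_\alpha e^{-c_0|\alpha|\nu_\alpha}$. This coefficient vanishes if $\deg\nu>2d$. On $\Omega_R$, the bounds (A.4) therefore give
$$\mathbb E[Z^2\mid\mathcal F]\le C\Big(1+\sum_\alpha e^{-c_0|\alpha|}(1+|\eta_\alpha|)\Big)^{2d}\le CR^{2d}.$$
Given $\mathcal F$, the variable $Z$ lies in the sum of the chaoses of order at most $d$. Thus (A.1) implies
$$\mathbb P(|Z|\ge|z|\mid\mathcal F)\le C\exp(-c|z|^{2/d}R^{-2}).$$
Since $|\kappa'|\le C$, the left-hand side is at least $c\,\kappa(z;\eta)^2$. This proves (2.8). ∎

The last result of this section is the main step towards the other two theorems. For an integer $L$, we always write $K=L^{2d+6}$.

**Theorem 2.7.** *There are a constant $L_0$ and a deterministic algorithm with the following properties. Its input consists of an integer $L\ge L_0$, a real number $z$, and approximations within $e^{-K^2}$ of the $\eta_\alpha$ with $|\alpha|\le L^2$. It performs at most $\exp(C(L\log L)^{2/3})$ operations. Almost surely on $\Omega_{L^{2/5}}$, for every such input, it returns $\kappa(z;\eta)$ within $e^{-L/2}$.*

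## 3. Proof of Theorems 2.7 and 2.3

In this section, $L$ is larger than a constant depending on $d$ and $H$, and $\theta$ is fixed with $|\theta|\le L$. All intervals have length at most $1$, and all estimates are uniform in $\theta$ and in the interval. We call a computation *feasible* if it takes at most $\exp(C(L\log L)^{2/3})$ operations.

Write
$$\Phi_I=\sum_\nu c_\nu h_\nu(\eta^I),\qquad c_\nu=\mathbb E\big[e^{i\theta Z_I}h_\nu(\eta^I)\big].$$
By stationarity, the coefficients depend on $I$ only through $|I|$. We first show that few of them matter, and then we compute those. For $k\ge K$, put
$$w_k(\nu)=\sum_{|\alpha|>\log^3k}|\alpha|\,\nu_\alpha.$$

**Lemma 3.1.** *For every $k\ge K$,*
$$|c_\nu|\le e^{-c_0w_k(\nu)/2}\qquad\text{if }\deg\nu\le k,\tag{3.1}$$
$$|c_\nu|\le\exp\big(-ck^{1/(d+3)}\big)\qquad\text{if }\deg\nu=k.\tag{3.2}$$

*Proof.* Let $F=e^{i\theta Z_I}$. A derivative of order $r$ of $F$ is a sum over the partitions of $\{1,\dots,r\}$, of which there are at most $r^r$. Each term is $F$ times a product of derivatives of $i\theta Z_I$, one for each block. We bound each of these factors in $L^{2r}$ by (A.1) and Lemma 2.5. Hölder's inequality gives
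$$\|\partial_{\alpha_1}\cdots\partial_{\alpha_r}F\|_2\le(CLr^{1+d/2})^r\,e^{-c_0(|\alpha_1|+\dots+|\alpha_r|)}.$$
The full Malliavin derivatives of $Z_I$ are bounded in $L^2$, so the same argument gives $\|D^rF\|_2\le(CLr^{1+d/2})^r$.

Let $\deg\nu\le k$, and let $\mu$ be the restriction of $\nu$ to the indices with $|\alpha|>\log^3k$. For these indices, $CLk^{1+d/2}\le e^{c_0|\alpha|/2}$. Since $|c_\nu|\le\|\partial^\mu F\|_2$ by (A.2), we obtain (3.1).

If $\deg\nu=k$ and $r\le k$, then (A.3) gives $|c_\nu|^2\le(CL^2r^{d+2}/k)^r$. We have $L^2\le k^{1/(d+3)}$. Choosing $r=\lfloor ck^{1/(d+3)}\rfloor$ with $c$ small proves (3.2). ∎

Define
$$\Lambda=\{\nu:\ \deg\nu\le K,\ \ w_K(\nu)\le L\log L\}.$$
This set involves only indices with $|\alpha|\le L^2$, and it is stable under lowering a coordinate of $\nu$. Let $M_\nu$ be the maximum of $1$ and of the supremum of $|h_\nu(y)|$ over the set $\{|y_\alpha|\le L^{2/5}|\alpha|^3\text{ for all }\alpha\}$.

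**Lemma 3.2.** *We have*
$$\#\Lambda\le e^{C(L\log L)^{2/3}},\qquad\max_{\nu\in\Lambda}M_\nu\le e^{o(L)},\qquad\sum_{\nu\notin\Lambda}|c_\nu|M_\nu\le e^{-cL\log L}.$$

*Proof.* For $s>0$,
$$-\sum_\alpha\log(1-e^{-s|\alpha|})\le\sum_{m\ge1}\frac4m\sum_{r\ge1}re^{-smr}\le\frac C{s^2}.$$
At most $2\log^6k$ indices satisfy $|\alpha|\le\log^3k$. Hence
$$\sum_{\deg\nu\le k}e^{-sw_k(\nu)}\le\exp\big(C\log^7k+Cs^{-2}\big).\tag{3.3}$$
Taking $k=K$ and $s=(L\log L)^{-1/3}$ proves the first assertion.

To estimate $M_\nu$, use the first bound of (A.4) for $|\alpha|\le\log^3k$, and the second one for the other indices. For the latter, $\log(1+L^{2/5}|\alpha|^3)\le|\alpha|/\log^2k$. Thus, for every $k\ge K$,
$$M_\nu\le\exp\big(L^{4/5}\log^{24}k+w_k(\nu)/\log^2k\big).\tag{3.4}$$
Taking $k=K$ proves the second assertion.

If $\nu\notin\Lambda$ and $\deg\nu\le K$, then (3.1) and (3.4) give
$$|c_\nu|M_\nu\le e^{o(L)}\,e^{-c_0(L\log L)/8}\,e^{-c_0w_K(\nu)/8}.$$
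By (3.3), these terms add up to at most $e^{-cL\log L}$.

If $\deg\nu=k>K$, we bound $|c_\nu|$ by the geometric mean of (3.1) and (3.2). Since $L^{4/5}\le k^{2/(5(d+3))}$, the estimates (3.3) and (3.4) give
$$\sum_{\deg\nu=k}|c_\nu|M_\nu\le\exp\big(-ck^{1/(d+3)}\big).$$
The sum of these bounds over $k>K$ is at most $e^{-cL^2}$. ∎

On short intervals, a much smaller degree is enough. Set
$$\delta=2^{-\lceil L^{1/3}\rceil},\qquad K_1=d\,\lceil L^{3/4}\rceil.$$

**Lemma 3.3.** *If $|I|\le\delta$, there is an $\mathcal F_I$-measurable variable $Q_I$, in the sum of the chaoses of order at most $K_1$, such that $\|\Phi_I-Q_I\|_{8K}\le e^{-L\log L}$.*

*Proof.* Let $m=\lceil L^{3/4}\rceil$ and $Q_I=\mathbb E\big[\sum_{r<m}(i\theta Z_I)^r/r!\mid\mathcal F_I\big]$. By Taylor's formula and (A.1),
$$\|\Phi_I-Q_I\|_{8K}\le\big(L\|Z_I\|_{8Km}\big)^m\le(L^C\delta^H)^m\le e^{-cL^{13/12}}.\qquad∎$$

Let $\Lambda(t)=\Lambda$ for $t>\delta$, and let $\Lambda(t)=\{\nu\in\Lambda:\deg\nu\le K_1\}$ for $t\le\delta$. Denote by $\Pi_I$ the orthogonal projection onto the span of the $h_\nu(\eta^I)$ with $\nu\in\Lambda(|I|)$. By Lemmas 3.2 and 3.3, there is $c_1>0$ such that $\tau=e^{-c_1L\log L}$ satisfies
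$$\|\Phi_I-\Pi_I\Phi_I\|_2\le\tau\ \text{ for all }I,\qquad\|\Phi_I-Q_I\|_{8K}\le\tau\ \text{ if }|I|\le\delta.\tag{3.5}$$
An *approximation for the length $t$* is a list of numbers $(\tilde c_\nu)_{\nu\in\Lambda(t)}$. Its *error* is
$$\epsilon_t=\Big\|\sum_\nu\tilde c_\nu h_\nu(\eta^I)-\Phi_I\Big\|_2,\qquad|I|=t.$$

The next lemma joins two adjacent intervals. Since it will be iterated, it is essential that the errors almost exactly add.

**Lemma 3.4.** *Let $s\le\delta$ and $t+s\le1$. From approximations for the lengths $t$ and $s$ with errors at most $e^{-L}$, it is feasible to compute an approximation for the length $t+s$ with*
$$\epsilon_{t+s}\le\epsilon_t+(1+1/L)\,\epsilon_s+3\tau.$$

*Proof.* Let $I=[0,t]$, $I'=[t,t+s]$ and $I''=I\cup I'$. Let $\Psi$ and $\Psi'$ be the given polynomials in $\eta^I$ and $\eta^{I'}$. We will compute $\Pi_{I''}(\Psi\Psi')$ within $\tau$ in $L^2$.

*The error.* Put $\Delta=\Psi-\Phi_I$ and $\Delta'=\Psi'-\Phi_{I'}$. Since $|\Phi_I|\le1$ and $|\Phi_{I'}|\le1$, relations (2.3) and (3.5) give
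$$\|\Pi_{I''}(\Psi\Psi')-\Phi_{I''}\|_2\le\tau+\epsilon_t+\epsilon_s+\|\Delta\Delta'\|_2.\tag{3.6}$$
With $p=4K/(2K-1)$, Hölder's inequality yields
$$\|\Delta\Delta'\|_2\le\|\Delta\|_2^{1/2}\,\|\Delta\|_p^{1/2}\,\|\Delta'\|_{8K}.$$
The polynomial $\Psi$ has degree at most $K$, and $\|\Psi\|_2\le2$. As $(p-1)^{K/2}\le e$, inequality (A.1) gives $\|\Delta\|_p\le1+2e$. The variable $\Psi'-Q_{I'}$ has degree at most $K_1$, so that
$$\|\Delta'\|_{8K}\le(8K)^{K_1/2}(\epsilon_s+\tau)+\tau\le e^{o(L)}(\epsilon_s+\tau).$$
Therefore
$$\|\Delta\Delta'\|_2\le e^{-L/2+o(L)}(\epsilon_s+\tau)\le(\epsilon_s+\tau)/L.$$
Inserting this in (3.6), and adding the numerical error $\tau$, gives the stated bound.

*The cost.* It suffices to tabulate the moments
$$\mathbb E\big[h_\mu(\eta^I)\,h_{\mu'}(\eta^{I'})\,h_\nu(\eta^{I''})\big],\qquad\mu,\mu',\nu\in\Lambda.$$
One Gaussian integration by parts expresses such a moment through moments of lower total degree and the covariances between the three families of coordinates. These lower moments are again indexed by $\Lambda^3$. Given the covariances, the table is thus filled in $(L\,\#\Lambda)^C$ operations.

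By Wick's formula, each entry is a sum of at most $(3K)!$ products of at most $3K$ covariances, with coefficients bounded by $1$. The covariances have modulus at most $1$, and the coefficients of $\Psi$ and $\Psi'$ have modulus at most $2$. It is therefore enough to know the covariances within $e^{-K^2}$.

By (2.1) and (2.5), each nonzero covariance has the form $\int\chi\,e_{j,q}e_{j,q'}\,dx$. Here $\chi$ is a signed sum of four exponentials divided by two square roots. By (B.1), it is bounded by $C/\min(1,e^js,e^jt)$ on the domain $\mathcal U_j$ of Lemma B.1. The lemma will only be applied with $s,t\ge e^{-CL}$, and we assume this from now on. Lemma B.1 then computes all the covariances in $L^C$ operations. ∎

**Proposition 3.5.** *It is feasible to compute an approximation for the length $1$ with error at most $e^{-L}$.*

*Proof.* We start from $I=[0,t_*]$, where $t_*=2^{-\lceil2L/(2H-1)\rceil}$. By Taylor's formula and (3.5),
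$$\|\Pi_I(1+i\theta Z_I)-\Phi_I\|_2\le CL^2t_*^{2H}+\tau.$$
The Hermite coefficients of $Z_I$ vanish unless $\deg\nu=d$. In that case they equal $d!\,(\nu!)^{-1/2}\int_I\prod_\alpha\phi_\alpha^{\nu_\alpha}\,ds$. Apply the quadrature of Lemma B.1 to (2.6). It approximates each relevant $\phi_\alpha$ within $e^{-K^2}$, uniformly on $I$, by a combination of $L^C$ exponentials in $s$. Products of $d$ such combinations are integrated in closed form. We thus obtain an approximation with
$$\epsilon_{t_*}\le CL^2t_*^{2H}+2\tau.$$

We now apply Lemma 3.4 in two stages. First we double the length until it equals $\delta$, which takes at most $CL$ steps. Then we add $\delta$ repeatedly until the length equals $1$, which takes fewer than $1/\delta$ steps. All lengths are at least $t_*\ge e^{-CL}$, and the whole computation is feasible.

Put $\bar\epsilon_t=\epsilon_t+3\tau$. Each step satisfies $\bar\epsilon_{t+s}\le\bar\epsilon_t+(1+1/L)\bar\epsilon_s$. Hence a doubling multiplies $\bar\epsilon_t/t$ by at most $1+1/L$, and throughout the second stage $\bar\epsilon_t/t\le(1+1/L)\bar\epsilon_\delta/\delta$. By induction, every length $t$ which is reached satisfies
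$$\epsilon_t\le(1+1/L)^{CL+1}\,\frac{\bar\epsilon_{t_*}}{t_*}\le C\big(L^2\,2^{-2L}+\tau e^{CL}\big)\le e^{-L}.$$
This also verifies the hypothesis of Lemma 3.4 at the next step. ∎

**End of the proof of Theorem 2.7.** By Lemma 3.2, the Hermite series of $\Phi(\theta)$ converges absolutely on $\Omega_{L^{2/5}}$. Its sum there equals $\Phi(\theta)$ almost surely. With the coefficients given by Proposition 3.5,
$$\Big|\sum_{\nu\in\Lambda}\tilde c_\nu h_\nu(\eta)-\Phi(\theta)\Big|\le e^{-L}\,\#\Lambda\,\max_{\nu\in\Lambda}M_\nu+e^{-cL\log L}\le e^{-L+o(L)}.$$
Replacing $\eta$ by the input approximations changes the sum by at most $L^{CK}e^{-K^2}$. It is therefore feasible to compute $\Phi(\theta)$ within $e^{-2L/3}$.

If $|z|>L^d$, we return $0$. By (2.8), the error is at most $Ce^{-cL^{6/5}}$. If $|z|\le L^d$, we use the Poisson summation formula
$$\sum_{r\in\mathbb Z}\kappa(z+2\pi L^dr;\eta)=\frac1{2\pi L^d}\sum_{r\in\mathbb Z}e^{-irz/L^d}\,\Phi(r/L^d).\tag{3.7}$$
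By (2.8), the terms with $r\ne0$ on the left add up to at most $Ce^{-cL^{6/5}}$. By (2.7), the terms with $|r|>L^{d+1}$ on the right contribute at most $Ce^{-cL^{1/H}}$. We compute the remaining $2L^{d+1}+1$ terms, using Taylor series for the complex exponentials. Since $H<1$, the total error is at most $e^{-L/2}$.

Only rational values of $\theta$ are used. The exceptional null set can thus be chosen independently of the input. ∎

**Proof of Theorem 2.3.** The constant Hermite coefficient of $\Phi(\theta)$ is $\mathbb E[e^{i\theta X(1)}]$, and Proposition 3.5 computes it within $e^{-L}$. This characteristic function satisfies (2.7). By the last argument in the proof of Proposition 2.6, the density of $X(1)$ satisfies (2.8) with $R=1$.

Formula (3.7) therefore approximates this density within $e^{-L/2}$ on $[-L^d,L^d]$ by a trigonometric polynomial. Outside this interval, both the density and its total mass are at most $Ce^{-cL^2}$. Integrating the polynomial gives the distribution function within $CL^de^{-L/2}$. It remains to take $L$ of order $\log(1/\varepsilon)$. ∎

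## 4. Proof of Theorem 2.2

We must now supply the input of Theorem 2.7 for all the intervals $[k-1,k]$ in a consistent way. We also need a value of $R$ for which $\Omega_R$ is certain to occur, although only finitely many Gaussian variables are ever drawn.

We count as one operation the draw of a standard Gaussian variable $g$, possibly conditioned on $|g|\le u$ or on $|g|>u$, where $u\ge1$. This is harmless. Classical rejection methods produce these variables with acceptance probabilities bounded below, uniformly in $u$ [11, Chapters V and IX]. The number of trials is independent of the accepted value. By the conditional Minkowski inequality, the convention changes $\|T_n\|_p$ by at most a constant factor.

**Lemma 4.1.** *Let $(g_{j,q})_{j\in\mathbb Z,\,q\ge0}$ be independent $\mathcal N(0,1)$ variables, and let*
$$\rho=\max\Big(1,\ \sup_{j,q}\frac{|g_{j,q}|}{1+|j|+q}\Big).$$
*Then $\mathbb P(\rho>r)\le Ce^{-r^2/2}$. One can sample $\rho$ exactly, at a cost having finite moments of all orders. Afterwards, one can reveal the $g_{j,q}$ in order of increasing $|j|+q$, with the correct joint law, at bounded cost per variable.*

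*Proof.* Enumerate the variables as $g_1,g_2,\dots$ in this order. The weight $1+|j|+q$ of $g_l$ is then $\omega_l=\lceil\sqrt l\,\rceil$. For $r\ge1$ we have $\mathbb P(|g_l|>r\omega_l)\le e^{-r^2l/2}$, which gives the tail bound.

Let $N$ be the last $l$ such that $|g_l|>\omega_l$, with $N=0$ if there is none. Then $\mathbb P(N\ge r)\le Ce^{-r/2}$. The number
$$\mathbb P(N\le r)=\prod_{l>r}\mathbb P(|g_l|\le\omega_l)$$
can be computed within $e^{-L}$ in $O(L^C)$ operations, by truncating the product and using Taylor series.

To sample $N$, compare one uniform variable with these numbers for $r=0,1,\dots$, raising $L$ until each comparison is settled. A given comparison is unsettled at precision $L$ with probability at most $4e^{-L}$. By the Minkowski and Cauchy–Schwarz inequalities, the total cost has all moments.

Given $N$, the $g_l$ are independent. They are standard Gaussian for $l<N$, conditioned on $|g_l|>\omega_l$ for $l=N$, and conditioned on $|g_l|\le\omega_l$ for $l>N$. Drawing $g_1,\dots,g_N$ determines $\rho$. The other variables are drawn and stored when first requested. ∎

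We may assume that $n$ is a power of two. For $1\le m\le n$, let $\ell_m$ be the largest power of two dividing $m$. For $s\in[0,n]$, set
$$\psi_0(s)=e^{-\lambda s},\qquad\psi_m(s)=\sigma_m\,\frac{\sinh\big(\lambda(\ell_m-|s-m|)_+\big)}{\sinh(\lambda\ell_m)}\quad(1\le m\le n),$$
where $\sigma_m^2=\tanh(\lambda\ell_m)$ for $m<n$, and $\sigma_n^2=1-e^{-2\lambda n}$.

These are the functions of Lévy's midpoint construction for the Ornstein–Uhlenbeck process of rate $\lambda$. Indeed, sample its value at $0$, then at $n$, and then at the successive dyadic midpoints. The conditional variance at $m$ is $\sigma_m^2$, and the interpolation between known values is given by (2.4). Consequently,
$$\sum_{m=0}^n\psi_m(k)\psi_m(k')=e^{-\lambda|k-k'|}\qquad\text{for all integers }0\le k,k'\le n.$$

Take independent arrays $(g_{m,j,q})_{j,q}$, for $0\le m\le n$, as in Lemma 4.1, with bounds $\rho_m$. Let $G_m(f)=\sum_{j,q}\langle f,e_{j,q}\rangle g_{m,j,q}$. The family $\sum_mG_m(\psi_m(k)f)$ has covariance (2.1) at integer times, and we take it as $Y_k(f)$. For $I=[k-1,k]$ and $\alpha=(\pm,j,q)$, this gives
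$$\eta^I_\alpha=\sum_{m=0}^n\sum_{q'\ge0}\big\langle\gamma_m^\pm e_{j,q},e_{j,q'}\big\rangle\,g_{m,j,q'},\qquad\gamma_m^\pm=\frac{\psi_m(k-1)\pm\psi_m(k)}{\sqrt{2(1\pm e^{-\lambda})}}.\tag{4.1}$$

**Lemma 4.2.** *For $|\arg\lambda|\le1$, we have $|\gamma_m^\pm|\le C\exp\big(-\frac12|\lambda|\operatorname{dist}(m,I)\big)$.*

*Proof.* For $m\ge1$ and $u=|s-m|\le\ell_m$,
$$\psi_m(s)=\sigma_m\,e^{-\lambda u}\,\frac{1-e^{-2\lambda(\ell_m-u)}}{1-e^{-2\lambda\ell_m}}.$$
By (B.1), $|\sigma_m|\le C\min(1,|\lambda|\ell_m)^{1/2}$. Hence $|\psi_m(s)|\le Ce^{-|\lambda|u/2}$. If $|\lambda|\le1$, we also have
$$|\psi_m'(s)|\le C|\lambda|\min(1,|\lambda|\ell_m)^{-1/2}e^{-|\lambda|u/2}\le C|\lambda|^{1/2}e^{-|\lambda|u/2}.$$
Both bounds hold for $m=0$ as well. The first one proves the lemma for the plus sign, and for the minus sign when $|\lambda|\ge1$. The second one covers the remaining case. ∎

Let $I=I^0\subset I^1\subset\dots$ be the dyadic intervals containing $I$, with $|I^v|=2^v\le n$. Define
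$$R_I=\max_v\ \max_{m\in\partial I^v}(\rho_m-v).$$
By Lemma 4.1 and a union bound,
$$\mathbb P(R_I>r)\le Ce^{-cr^2},\qquad\text{uniformly in }I\text{ and }n.\tag{4.2}$$
All the $R_I$ are computed in $O(n)$ operations by descending the dyadic tree. The value at the root is $\max(\rho_0,\rho_n)$. The value at any other node is the maximum of the two $\rho_m$ at its endpoints and of the value at its parent minus one.

**Lemma 4.3.** *There is a constant $C_1\ge1$ such that $|\eta^I_\alpha|\le C_1R_I|\alpha|^3$ for all $\alpha$. If $L$ is large and $C_1R_I\le L^{2/5}$, then all the $\eta_\alpha^I$ with $|\alpha|\le L^2$ can be computed within $e^{-K^2}$ in $L^C$ operations.*

*Proof.* For $0<m<n$, the support of $\psi_m$ is the dyadic interval with midpoint $m$. Thus $\gamma_m^\pm$ vanishes unless $m$ is an endpoint of some $I^v$. Let $v$ be the first such level. There are two points with $v=0$. For each $v\ge1$ there is one point, and its distance from $I$ is at least $2^{v-1}$. In all cases, $\rho_m\le R_I(1+v)$.

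By Lemmas 4.2 and B.1, the term $(m,q')$ of (4.1) is bounded by
$$CR_I\,(1+v)\,b_v\,2^{-|q-q'|}\,(1+|j|+q'),\tag{4.3}$$
where $b_0=1$ and $b_v=\exp(-ce^j2^v)$ for $v\ge1$. Since $\sum_v(1+v)b_v\le C(1+|j|)^2$, the first assertion follows.

If $|\alpha|\le L^2$ and $R_I\le L$, the terms (4.3) with $v>K^3$ or $q'>K^3$ add up to at most $e^{-cK^3}$. The other terms involve $L^C$ Gaussian variables, each of modulus at most $L^C$. We reach them by climbing at most $K^3$ levels of the tree, and reveal them by Lemma 4.1. Their coefficients are computed within $e^{-K^3}$ by Lemma B.1. ∎

**End of the proof of Theorem 2.2.** By (2.8), there is a constant $C_2\ge1$ such that, almost surely on $\Omega_R$,
$$\kappa(z;\eta)\le C_2R^{2d}(1+|z|)^{-2}\qquad\text{for all }z.\tag{4.4}$$
We enlarge $L_0$ so that Lemma 4.3 applies for $L\ge L_0$.

The algorithm first builds the dyadic tree, samples $\rho_0,\dots,\rho_n$, and computes all the $R_I$. Then, for each $I=[k-1,k]$, it sets $R=C_1R_I$ and $L_1=\max(L_0,\lceil R^{5/2}\rceil)$, and repeats the following trial until a value is accepted.

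1. Draw $V$ with density $\frac12(1+|z|)^{-2}$, by inversion, and draw $U$ uniformly on $[0,1]$. Set $W=U\,C_2R^{2d}(1+|V|)^{-2}$.
2. For $L=L_1,L_1+1,\dots$, use Lemma 4.3 and Theorem 2.7 to compute a number $\kappa_L$ within $e^{-L/2}$ of $\kappa(V;\eta^I)$. Stop as soon as $|W-\kappa_L|>e^{-L/2}$.
3. Accept $V$ if $W<\kappa_L$.

The output is the sequence of partial sums of the $n$ accepted values.

*Exactness.* We may regard the whole array $(g_{m,j,q})$ as drawn in advance, and only inspected on request. Let $\mathcal G$ be the $\sigma$-field it generates. When step 2 stops, the inequality $W<\kappa_L$ is equivalent to $W<\kappa(V;\eta^I)$. By (4.4), the trials therefore form an ordinary rejection method, with conditional acceptance probability $(2C_2R^{2d})^{-1}$.

Given $\mathcal G$, the accepted values are independent, with densities $\kappa(\cdot\,;\eta^{[k-1,k]})$. The arrays $\eta^{[k-1,k]}$ have the joint law prescribed by (2.1) and (2.5). By Lemma 2.4, the accepted values have the joint law of the increments $X(k)-X(k-1)$.

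*Cost.* Let $L_*$ be the value of $L$ at which step 2 stops in a given trial. If $L_*>L\ge L_1$, then $|W-\kappa(V;\eta^I)|\le2e^{-L/2}$. Integrating over $U$, and then over $V$, we get
$$\mathbb P(L_*>L\mid\mathcal G)\le\int_{\mathbb R}\min\Big(\frac1{2(1+|z|)^2},\,2e^{-L/2}\Big)dz\le Ce^{-L/4}.$$
In particular, step 2 stops almost surely.

By Theorem 2.7 and Lemma 4.3, the trial costs at most $C\exp(L_*^{3/4})$ operations. The conditional $L^p$ norm of this bound is at most
$$C_p\exp(L_1^{3/4})\le C_p'\exp(R^{15/8}).$$
Given $\mathcal G$, the trials are independent, and their number is geometric with mean $2C_2R^{2d}$. By Minkowski's inequality, the conditional $L^p$ norm of the total cost for $I$ is at most
$$C_p''\,R^{2d}\exp(R^{15/8}).$$
Since $15/8<2$, estimate (4.2) shows that this quantity is bounded in $L^p$, uniformly in $I$ and $n$.

By Lemma 4.1, the initial pass has a cost of order $n$ in $L^p$. Summing over the $n$ intervals gives $\|T_n\|_p\le C_pn$. ∎

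## Appendix A. Standard facts on Wiener chaos

The first three facts can be found in [14, Chapters 5 and 6] and [18, Chapter 1].

If $G$ belongs to the sum of the chaoses of order at most $k$, with scalar or Hilbert space values, then
$$\|G\|_p\le(p-1)^{k/2}\|G\|_2\qquad(p\ge2).\tag{A.1}$$
For $k=d$, Markov's inequality then gives $\mathbb P(|G|>z\|G\|_2)\le Ce^{-cz^{2/d}}$.

Let $F$ have Malliavin derivatives of all orders in $L^2$. For $\mu\le\nu$, integration by parts gives
$$\mathbb E[Fh_\nu(\eta)]=\sqrt{\frac{(\nu-\mu)!}{\nu!}}\ \mathbb E\big[(\partial^\mu F)\,h_{\nu-\mu}(\eta)\big].\tag{A.2}$$
If $F_k$ is the projection of $F$ on the $k$th chaos and $r\le k$, then
$$\|D^rF\|_2^2\ge k(k-1)\cdots(k-r+1)\,\|F_k\|_2^2\ge(k/e)^r\,\|F_k\|_2^2.\tag{A.3}$$

Finally, for real $y$,
$$|h_k(y)|\le e^{y^2/4},\qquad|h_k(y)|\le(1+|y|)^k.\tag{A.4}$$
The first bound is Cramér's inequality, in the form proved in [13]. The second follows by induction from $\sqrt{k+1}\,h_{k+1}=yh_k-\sqrt k\,h_{k-1}$.

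## Appendix B. Two auxiliary lemmas

For $w\ne0$ with $|\arg w|\le1$, we have
$$\operatorname{Re}w\ge|w|/2,\qquad|1+e^{-w}|\asymp1,\qquad|1-e^{-w}|\asymp\min(1,|w|),\tag{B.1}$$
with absolute constants. Both $1+e^{-w}$ and $1-e^{-w}$ have positive real part. All the square roots used above are therefore holomorphic in this sector.

Let $\mathcal U_j$ be the set of complex $x$ at distance less than $1$ from $[j,j+1]$. On $\mathcal U_j$, the number $\lambda=e^x$ satisfies $|\arg\lambda|\le1$ and $e^{j-1}\le|\lambda|\le e^{j+2}$.

**Lemma B.1.** *If $\chi$ is holomorphic on $\mathcal U_j$ and $|\chi|\le M$ there, then*
$$\Big|\int\chi\,e_{j,q}\,e_{j,q'}\,dx\Big|\le8M\,2^{-|q-q'|}.$$
*For every $P\ge1$, this integral is approximated within $Me^{-P}$ by a linear combination of $O(P)$ values of $\chi$ on $[j,j+1]$. The nodes and weights do not depend on $\chi$, and are computed in a number of operations polynomial in $P+q+q'$.*

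*Proof.* The Bernstein ellipse of parameter $2$ around $[j,j+1]$ lies in $\mathcal U_j$. Hence the Chebyshev interpolant of degree $r\ge1$ approximates $\chi$ within $4M2^{-r}$ on $[j,j+1]$ [22, Theorem 8.2].

If $|q-q'|\ge2$, take $r=|q-q'|-1$. The interpolant then contributes nothing to the integral, by orthogonality. If $|q-q'|\le1$, the first assertion is trivial.

For the second assertion, let $r$ be a power of two of order $P$, so that the nodes can be obtained by square roots. Replace $\chi$ by its interpolant and integrate the resulting polynomial exactly. ∎

**Lemma B.2.** *Let $Q$ be a real polynomial of degree $d$ with leading coefficient $a$, and let $\zeta$ be standard Gaussian. Then $|\mathbb E[e^{iQ(\zeta)}]|\le C|a|^{-1/d}$.*

*Proof.* Van der Corput's lemma [20, Chapter VIII, Proposition 2] bounds the integral of $e^{iQ}$ over any bounded interval by $C|a|^{-1/d}$. Integrate by parts against the Gaussian density, whose derivative is integrable. ∎
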